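\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}

\title[Affine cosets at irrational levels]{Strong finite generation of classical affine cosets at all irrational levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, Secondary 17B67, 81R10}

\begin{document}

\begin{abstract}
Let $V$ be a simple vertex operator superalgebra which is strongly generated by the currents of a classical Lie algebra $\g$ and by finitely many fields in trivial, standard and dual standard representations. We prove that at every irrational level the commutant of the currents is strongly finitely generated, and that the multiplicity spaces of the standard Weyl modules are $C_1$-cofinite. For affine vertex superalgebras, $W$-superalgebras and their tensor products with free fields, this replaces the generic level in the theorem of Creutzig and Linshaw by an arbitrary irrational one. The proof uses Dunkl operators and a reduction of the Knizhnik--Zamolodchikov equations modulo primes at which their solutions become rational.
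\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a simple vertex operator superalgebra with an affine vertex subalgebra. The branching rule for this pair is governed by the commutant $U$ of the subalgebra and by the $U$--modules formed by the multiplicities. D.~Adamovi\'c and O.~Per\v{s}e \cite{AP} determined both for the Heisenberg subalgebra of the Weyl vertex algebra $M_\ell$, $\ell\ge3$. In their case $U$ is generated by currents, and the multiplicity spaces have fusion algebra $\C[\Z]$. In general explicit generators are out of reach, and the first question is whether finitely many strong generators suffice. This is the Hilbert problem for affine cosets (cf.\ \cite{CL1} and \cite[Section 11]{LL}).

T.~Creutzig and A.~Linshaw \cite{CL1}, \cite{CL2} solved this problem at \emph{generic} level for a large class of one-parameter families, including affine vertex superalgebras and $W$-superalgebras (see also \cite{ACKL}). They let the level tend to infinity, where the coset becomes an orbifold of a free field algebra. This leaves out a countable set of levels. That set has been computed in examples, but the method does not show that it consists of rational numbers. Nor does the method apply to a single vertex algebra which is not given as a member of such a family. For finite groups in place of currents, strong finite generation was recently proved by A.~Riesen \cite{R}.

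We treat one vertex algebra at a time. Let $\g$ be $\mathfrak{sl}_d$, $\mathfrak{so}_d$ or $\mathfrak{sp}_d$. Suppose that the finitely many strong generators of $V$ other than the currents lie in trivial, standard and dual standard $\g$--modules. We prove that $U$ is strongly finitely generated at \emph{every} irrational level (Theorem \ref{main}). The multiplicity spaces of the standard Weyl modules are $C_1$-cofinite, which is the usual finiteness condition in the theory of fusion products. We do not assume that $V$ is freely generated or self-contragredient. The theorem covers the commutant of a classical block in any simple $W$-superalgebra of type $\mathfrak{sl}(m|n)$, $m\ne n$, or $\mathfrak{osp}(m|2n)$.

The proof goes as follows. A new strong generator of weight $N$ gives a system of correlation functions. After multiplication by solutions of the Knizhnik--Zamolodchikov (KZ) equations, these functions stay bounded when an invariant cluster of fields is moved to infinity. We show with Dunkl operators that the system is determined by its functions of at most $d$ points. If the KZ solutions were rational, boundedness in many directions would then bound the degree of these functions, and hence $N$. At an irrational level they are not rational. However, by a theorem of Nagell there is a prime $p\gg N$ modulo which the KZ parameter equals an integer $m\ll N$. For this parameter the solutions are rational of degree $O(m)$, and the degree argument works modulo $p$.

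Several ingredients are borrowed. Dunkl operators \cite{Du} were related to affine conformal blocks by Cherednik and Suzuki (cf.\ \cite{Su}). The KZ equations modulo $p$ were studied in \cite{SV}. Comparing factorial with exponential growth in order to find a linear relation is an idea used in \cite{EP}. Killing the terms of a functional equation one at a time by directional derivatives is a classical device. Estimates for products of fields also underlie the results on finite orbifolds in \cite{R}.

We do not solve the Hilbert problem for all affine cosets. Our Dunkl operators exist only for the representations listed above. For nonabelian $\g$ we do not treat rational levels.

We assume familiarity with vertex algebras and with the KZ equations (cf.\ \cite{EFK}). A vertex operator superalgebra $V$ is always $\frac12\Z_{\ge0}$--graded, with finite-dimensional weight spaces and $V_0=\C\vac$. We denote by $\eps:V\to\C$ the coefficient of $\vac$, and we write $z_{ij}=z_i-z_j$.

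\section{Affine cosets and correlation functions}\label{sect-corr}

Let $\g$ be $\mathfrak{sl}_d$ ($d\ge3$), $\mathfrak{so}_d$ ($d=3$ or $d\ge5$) or $\mathfrak{sp}_d$ ($d\ge2$ even). We use the form $\operatorname{tr}(xy)$ in the first case and $\frac12\operatorname{tr}(xy)$ in the others. The modules $\C$, $\C^d$ and $(\C^d)^*$ are called \emph{basic}; the last two are identified unless $\g=\mathfrak{sl}_d$. On a product $E_i\otimes E_j$ of basic modules the Casimir tensor is
\begin{equation}\label{omega}
\Omega_{ij}=\alpha_{ij}+\beta_{ij}P_{ij}-\gamma_{ij}\Pi_{ij},
\end{equation}
where $P_{ij}$ is the flip and $\Pi_{ij}$ is the projection onto invariants. The triple $(\alpha,\beta,\gamma)$ is zero if one factor is trivial. Otherwise it is $(0,1,d)$ for $\mathfrak{so}_d$ and $\mathfrak{sp}_d$. For $\mathfrak{sl}_d$ it is $(-1/d,1,0)$ if $E_i=E_j$, and $(1/d,0,d)$ if $E_i\ne E_j$.

Until Section \ref{sect-appl} we make the following assumption.

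\begin{itemize}
\item[(A)] $V$ is a simple vertex operator superalgebra with a homomorphism $V^k(\g)\to V$ which maps $\g$ to $V_1$, and $k\in\C\setminus\Q$. Moreover $V$ is strongly generated by $\g$ and by a finite-dimensional graded $\g$--submodule $E\subset V_{>0}$ which is a sum of basic modules.
\end{itemize}

Let $2h$ be the Casimir eigenvalue on $\g$, and put $c=1/(k+h)$. Let $\g_-=t^{-1}\g[t^{-1}]$, and let $V^s$ be the space of vectors killed by $t\g[t]$. As $k$ is irrational, $V$ is a direct sum of irreducible Weyl modules (cf.\ \cite{KL}). Hence $V=V^s\oplus\g_-V$, and $V$ is free over $U(\g_-)$ with generating space $V^s$. We write $v^s$ for the component of $v$ in $V^s$. The commutant is $U=(V^s)^\g$. The $\g$--invariant projection $\pi:V\to U$ which kills $\g_-V$ commutes with the modes of $U$.

By induction on weight we may replace $E$ by $E^s$, so we assume $E\subset V^s$. Moving currents to the left, we see that $V/\g_-V$ is spanned by monomials in the negative modes of $E$.

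A \emph{field of type} $E_i$ is an element of $(E_i\otimes V^s)^\g$ which is homogeneous in weight and parity. All types are basic. A decomposition of $E$ into basic modules gives finitely many fields, which we call \emph{generators}. A \emph{functional of type $E_0$ and weight $N$} is a $\g$--map $\eta:V\to E_0$ which kills $\g_-V$ and all $V_\Delta$ with $\Delta\ne N$. For example, $\eps$ is a functional of type $\C$.

Let $a=(a_1,\dots,a_n)$ be a tuple of fields of types $E_1,\dots,E_n$, and let $|a|$ be its total weight. The correlation function
$$\eta(a)=\eta\bigl(Y(a_1,z_1)\cdots Y(a_n,z_n)\vac\bigr)$$
is a rational function with values in
$$T=(E_0\otimes E_1\otimes\cdots\otimes E_n)^\g .$$
It is homogeneous of degree $N-|a|$. Its poles lie on the diagonals, and their orders are bounded in terms of $a$. The KZ operators on $T$ and on $T^*$ are
$$\nabla_i=\partial_i-c\sum_{j\ne i}\frac{\Omega_{ij}}{z_{ij}},\qquad
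\nabla_i^*=\partial_i+c\sum_{j\ne i}\frac{\Omega_{ij}}{z_{ij}}\qquad(1\le i,j\le n).$$

We fix bases in which $\g$ and its basic modules are defined over $\Q$. The \emph{coefficients} of a correlation function are those of the polynomial obtained by multiplying it by a power of $\delta=\prod_{i<j}z_{ij}$. The \emph{$E$--weight} of a monomial in the basis vectors of $\g$ and $E$ is the sum of the weights of its factors from $E$, derivatives not being counted.

\begin{lemma}\label{ward}
{\rm(i)} $\nabla_i\eta(a)=\eta(a')$ for a tuple $a'$ of the same types.

{\rm(ii)} Let $B\subset\C$ be a ring containing $k$ and the structure constants of $\g$, its form and its basic modules. Let $v_1,\dots,v_n$ be monomials of total $E$--weight at most $w$. Then the coefficients of $\eta(Y(v_1,z_1)\cdots Y(v_n,z_n)\vac)$ are $B$--linear combinations of the coefficients of the $\eta(a)$, where $a$ runs over tuples of generators with $|a|\le w$.
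\end{lemma}

\begin{proof}
Since $\eta$ kills $\g_-V$, a correlation function containing a current $x(u)$ vanishes at $u=\infty$. It is therefore the sum of its polar parts in $u$. This is the Ward identity.

Let $D$ be the Sugawara operator $L_{-1}$. On $V^s$ it equals $c\sum_\nu x^\nu(-1)x_\nu(0)$, for dual bases of $\g$. The Ward identity gives (i), with $a_i$ replaced by $(L_{-1}-D)a_i$. This is a field because $L_{-1}-D$ commutes with the currents.

The function in (ii) is an iterated Laurent coefficient, along diagonals, of a function in which all factors sit at distinct points. The Ward identity removes the currents from that function. Both operations are defined over $B$.
\end{proof}

The next lemma is where simplicity is used.

\begin{lemma}\label{rank}
Fix $E_0,\dots,E_n$. Let $\cW$ be the span, over the field of rational functions, of all $\eta(a)$ with $\eta$ of type $E_0$ and $a$ of types $E_1,\dots,E_n$. Let $\rho$ be the dimension of the analogous span of all $\eps(a_0,a)$, where $a_0$ is a field of type $E_0$ at a further point $u$. Then $\dim\cW\le\rho$.
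\end{lemma}

\begin{proof}
The vectors $v$ with $\eps(Y(b,1)v)=0$ for all $b\in V$ form a proper ideal, which is zero. The Ward identity gives
\begin{align*}
\eps(Y(x(-j)b,1)v)&=\pm\eps(Y(x(0)b,1)v)&&(v\in V^s),\\
\eps(Y(b,1)x(-j)v)&=\pm\eps(Y(x(0)b,1)v)&&(b\in V^s).
\end{align*}
By the first identity, the vectors $b\in V^s$ already separate the points of $V^s$.

Let $\eta$ have weight $N$. We can thus find $b\in(E_0\otimes V^s)^\g$ with $\eps(Y(b,1)v)=\eta(v)$ for $v\in V^s_{\le N}$. By the second identity and induction on weight, this equality holds on all of $V_{\le N}$. Let $b_\Delta$ be the weight components of $b$. Then
$$\eta(a)=\lim_{u\to\infty}\sum_\Delta u^{N+\Delta}\eps(b_\Delta,a).$$
Minors of size $\rho+1$ vanish before the limit, and hence after it.
\end{proof}

Let $I$ be a nonempty proper subset of $\{1,\dots,n\}$, with complement $J$. Put
$$T_I=\Bigl(\bigotimes_{i\in I}E_i\Bigr)^\g,\qquad T_J=\Bigl(E_0\otimes\bigotimes_{j\in J}E_j\Bigr)^\g .$$
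For a function $F$, let $F^y$ be obtained by replacing $z_i$ with $z_i+y$ for $i\in I$ and expanding in $y^{-1}$. For $\phi_0\in T_I^*\otimes T_J^*\subset T^*$, let $S_I(\phi_0)=\sum_{l\ge0}\phi_ly^{-l}$ be the solution of
\begin{equation}\label{ode}
\frac{d\phi}{dy}=-c\sum_{i\in I,\,j\in J}\frac{\Omega_{ij}}{y+z_{ij}}\,\phi .
\end{equation}
The operator $\Omega_{IJ}=\sum_{i\in I,j\in J}\Omega_{ij}$ kills $\phi_0$, and the remaining coefficients are determined by
\begin{equation}\label{rec}
(l-c\,\Omega_{IJ})\phi_l=c\sum_{s=1}^l\ \sum_{i\in I,\,j\in J}(-z_{ij})^s\,\Omega_{ij}\phi_{l-s}.
\end{equation}
We have $2\Omega_{IJ}=C_0-C_I-C_J$, where the $C$'s are the Casimir operators of the three groups of factors. Among nontrivial constituents of tensor products of basic modules, $\C^d$ has the smallest Casimir eigenvalue. So the eigenvalues of $\Omega_{IJ}$ on $T^*$ are rational and $\le0$. Hence $S_I$ is defined for irrational $c$, and also for positive $c$.

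We extend $S_I$ linearly over functions of $z$ which are independent of $y$. Flatness of the KZ connection and uniqueness in (\ref{rec}) give
\begin{equation}\label{flat}
(\nabla_i^*)^y\,S_I(\phi_0)=S_I(\nabla_i^{\circ}\phi_0),
\end{equation}
where $\nabla_i^{\circ}$ is $\nabla_i^*$ without the terms which join $I$ to $J$.

We call a functional $\mu$ of positive weight \emph{primitive} if
\begin{equation}\label{prim}
\mu(Y(b,y)v)=\eps(b)\mu(v)+\mu(b)\eps(v)+O(y^{-1})\qquad(b\in U,\ v\in V).
\end{equation}

\begin{lemma}\label{cluster}
Let $\mu$ be primitive and $\phi_0\in T_I^*\otimes T_J^*$. Then
$$\la S_I(\phi_0),\mu(a)^y\ra=\pm\la\phi_0,\ \eps(a_I)\otimes\mu(a_J)+\mu(a_I)\otimes\eps(a_J)\ra+O(y^{-1}).$$
The sign comes from reordering odd fields. The second term is absent if $E_0$ is nontrivial.
\end{lemma}

\begin{proof}
Place two copies of $V$ at $t=y$ and $t=0$. Let $H$ be the quotient of $V\otimes V[y^{\pm1}]$ by the action of the $\g$--valued functions of $t$ which have poles only at these points and vanish at $\infty$. Since $V$ is free over $U(\g_-)$, we have $H\cong V^s\otimes V^s[y^{\pm1}]$. The class of $v\otimes v'$ is $v^s\otimes v'^s+O(y^{-1})$. The map $v\otimes v'\mapsto\mu(Y(v,y)v')$ factors through $H$. The operator $\nabla=\partial_y+D\otimes1$ descends to $H$, where it equals $\partial_y+c\,\Omega/y$.

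Take $v=\prod_{i\in I}Y(a_i,z_i)\vac$ and $v'=\prod_{j\in J}Y(a_j,z_j)\vac$, regarded as formal sums of their homogeneous components in $z$. We compute $Dv$ as in Lemma \ref{ward}. The terms $\Omega_{ii'}/z_{ii'}$ with $i,i'\in I$ cancel in pairs. The negative modes of the currents are moved to $v'$ by means of the functions $(t-y-z_i)^{-1}$. This gives
$$\nabla[v\otimes v']=c\sum_{i\in I,\,j\in J}\frac{\Omega_{ij}}{y+z_{ij}}\,[v\otimes v'].$$

By (\ref{ode}), $f=\la S_I(\phi_0),[v\otimes v']\ra$ satisfies $\nabla f=0$. It contains only powers $y^{-l}$ with $l\ge0$, and $c\,\Omega-l$ is invertible for $l>0$. So $f$ equals its constant term $\la\phi_0,v^s\otimes v'^s\ra$. This is $\la\phi_0,\pi v\otimes v'^s\ra$, because $\phi_0$ is invariant in the factors from $I$. Since $\mu(a)^y=\pm\mu(Y(v,y)v')$, the claim follows from (\ref{prim}).
\end{proof}

\section{Main results and steps of the proof}

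For a basic module $E_0$ put $U_{E_0}=\operatorname{Hom}_\g(E_0,V^s)$. This is the multiplicity space of the corresponding Weyl module in $V$. A $U$--module $M$ is \emph{$C_1$-cofinite} if the span $C_1(M)$ of the vectors $b_{(-1)}v$, with $b\in U_{>0}$ and $v\in M$, has finite codimension.

\begin{theorem}\label{main}
Assume {\rm(A)}.

{\rm(i)} The commutant $U$ is simple and strongly finitely generated. Its generators can be chosen among the projections $\pi(v)$ of monomials $v$ in the modes of $E$ with at most $d$ factors.

{\rm(ii)} The $U$--modules $U_{\C^d}$ and $U_{(\C^d)^*}$ are $C_1$-cofinite.
\end{theorem}

We deduce this from two statements about primitive functionals.

\begin{proposition}\label{few}
If $\mu\ne0$ is primitive, then $\mu(a)\ne0$ for some tuple $a$ of at most $d$ generators.
\end{proposition}

\begin{theorem}\label{bound}
The weights of nonzero primitive functionals are bounded.
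\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\ne b\in U$. Then $\vac$ is a sum of vectors $v_{(j)}b$ with $v\in V$. Since $\pi$ commutes with $L_{-1}$, skew-symmetry gives $\pi(v_{(j)}b)=(\pi v)_{(j)}b$. Hence $U$ is simple.

Let $C\subset U_{>0}$ be spanned by the vectors $b_{(-1)}b'$ and $L_{-1}b$, with $b,b'\in U_{>0}$. Any graded complement of $C$ in $U_{>0}$ strongly generates $U$ (cf.\ \cite{Li}). If $N>0$ and a linear form on $U_N$ vanishes on $C\cap U_N$, then its composite with $\pi$ is a primitive functional. So $U_{>0}/C$ is finite-dimensional by Theorem \ref{bound}. It is spanned by the stated vectors by Proposition \ref{few}.

Let $E_0$ be nontrivial. A homogeneous linear form on $U_{E_0}/C_1(U_{E_0})$ gives in the same way a primitive functional of type $E_0$. Hence (ii) follows from Theorem \ref{bound}.
\end{proof}

Section \ref{sect-KZ} sets up the reduction modulo $p$. In Section \ref{sect-dunkl} we prove Proposition \ref{few} together with its analogue modulo $p$. Theorem \ref{bound} is proved in Section \ref{sect-proof}.

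\section{The KZ equations modulo a prime}\label{sect-KZ}

In this section we consider a fixed finite collection of lists $(E_0,\dots,E_n)$. The constants in $O(\cdot)$ depend only on this collection. For a given list, $\fS$ denotes the group of type-preserving permutations of those indices $i\ge1$ for which $E_i$ is nontrivial. It acts on functions by permuting the variables and the tensor factors simultaneously. We write $\sigma_{ij}$ for the transpositions acting in this way.

\begin{lemma}\label{rational}
There is $m_0$ such that the following holds when $c$ is replaced by a positive multiple $m$ of $m_0$. All solutions of the system $\nabla_iF=0$ on $T$ are rational, and the space of solutions is isomorphic to $T$ as an $\fS$--module. The same is true for the system $\nabla^*_i\phi=0$ on $T^*$. It is also true for
\begin{equation}\label{hecke}
\partial_iG=m\sum_{j\ne i}\frac{\alpha_{ij}+\beta_{ij}\tau(\sigma_{ij})}{z_{ij}}\,G
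\end{equation}
on any irreducible $\fS$--module $\tau$.
\end{lemma}

\begin{proof}
We work on the whole of $E_1\otimes\cdots\otimes E_n$. Choose $m_0$ so that all $m\Omega_{ij}$ have even integer eigenvalues. The singularities are regular. For rationality it is therefore enough to show that the monodromy around a diagonal, say $z_1=z_2$, is trivial. We may assume that $E_1$ and $E_2$ are nontrivial.

Put $z_{1}=u+s/2$ and $z_2=u-s/2$, and consider the equation in $s$. For each eigenvector $v_0$ of $\Omega_{12}$, with eigenvalue $\omega$, we need a formal solution $s^{m\omega}\sum_{l\ge0}v_ls^l$. An obstruction can only lie in an eigenspace with eigenvalue $\omega'>\omega$, at the even order $l=m(\omega'-\omega)$.

By (\ref{omega}), the invariants of $E_1\otimes E_2$, if there are any, have the smallest eigenvalue. There are at most two other eigenspaces. If there are two, then $E_1=E_2$ and they have opposite parity under $P_{12}$. The equation is invariant under $P_{12}$ combined with $s\mapsto-s$, so the terms of even order have the parity of $v_0$. Thus there is no obstruction for $v_0$ in these eigenspaces.

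For the invariants we use \cite[Theorem 0.2.1]{GK}. It implies that $V^{k'}(\g)$ is irreducible when $r^\vee(k'+h^\vee)$ is the inverse of a positive integer, where $r^\vee$ is the lacing number and the level has its usual normalization. For suitable $m_0$ this applies to the level with $c=m$. Then $V^{k'}(\g)$ is self-contragredient. So the Weyl modules with the mutually dual tops $E_1^*$ and $E_2^*$ have an intertwining operator $\mathcal Y$ into $V^{k'}(\g)$, whose leading term is the invariant pairing. Insert $e^{-sL_{-1}/2}\mathcal Y(\cdot,s)\cdot$ at the point $u$ into the conformal blocks of the remaining points, taken with respect to functions vanishing at $\infty$. This gives the required solutions.

By the Drinfeld--Kohno theorem \cite{Dr}, the braid monodromy on each $\g$--multiplicity space, as a power series in $c$, is equivalent to the $R$--matrix representation. The traces of braids are entire functions of $c$. Hence they are Laurent polynomials in a fractional power of $e^{\pi ic}$. For suitable $m_0$ they take the same values at $c=m$ and at $c=0$. This identifies the $\fS$--module.

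The statement for $T^*$ follows by duality. By Schur--Weyl duality, (\ref{hecke}) is a tensor product of at most two KZ systems on multiplicity spaces for $\mathfrak{sl}_{n+2}$, up to an invariant factor which is a product of even powers of the $z_{ij}$.
\end{proof}

The pole orders and degrees of these solutions are $O(m)$, since they are eigenvalues of the residues and of their sum. So there is $L=O(m)$ such that $\delta^LF$ is a polynomial of degree $O(m)$ for each solution $F$.

Let $p$ be a prime with $p/m$ large. If the value of $F$ at $(1,2,\dots,n)$ is rational and $p$--integral, then so are its Taylor coefficients of order less than $p$. The same then holds for all coefficients of $\delta^LF$. Let $\F$ be a field of characteristic $p$. We call the $\F$--linear combinations of the reductions of such $F$ the \emph{reduced solutions}. They contain a basis over $\F(z)$. As $p>n$, they form the reduction of the $\fS$--module in Lemma \ref{rational}.

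We shall use the following remark. A rational function over $\F$ whose partial derivatives vanish is constant if its numerator and denominator have degree less than $p$.

We now return to the irrational number $c$.

\begin{lemma}\label{arith}
Let $B\subset\C$ be a finitely generated ring containing $c$, and let $A>0$. For every sufficiently large $N$ there are a positive multiple $m\le N/A$ of $m_0$, a prime $p\ge AN$, and a valuation ring $\cO\supset B$ of $\C$ whose maximal ideal contains $p$ and $c-m$.
\end{lemma}

\begin{proof}
There is $0\ne u\in\Z[c]$ such that every homomorphism $\Z[c]\to\overline{\F}_p$ which does not kill $u$ extends to $B$, and then to a valuation ring of $\C$ \cite[5.21 and 5.23]{AM}. If $c$ is transcendental, fix $m$ with $u(m)\ne0$ and take any large $p$.

Suppose that $c$ is algebraic. Its primitive minimal polynomial $f\in\Z[x]$ has degree at least $2$. We apply the theorem of Nagell \cite{Na} (see also \cite{Er}): if $g\in\Z[x]$ is irreducible over $\Q$ of degree at least $2$, and $P(x)$ is the largest prime factor of $\prod_{1\le j\le x}g(j)$, then $P(x)/x\to\infty$. Taking $g(x)=f(m_0x)$, we find $m$ and $p$ in the required ranges with $p\mid f(m)$. Then $c\mapsto m$ defines a homomorphism $\Z[c]\to\F_p$. Since $u$ divides a nonzero integer, it is not killed when $p$ is large.
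\end{proof}

We call $(m,p,\cO)$ a \emph{reduction adapted to $N$}. The constant $A$ is always chosen large in terms of the fixed data. We write $\F$ for the residue field of $\cO$ and use a bar for reduction.

For $1\le l\le2N$ the eigenvalues of $l-m\Omega_{IJ}$ are positive rational numbers of size $O(N)$ with bounded denominators. So they are units at $p$. By (\ref{rec}), the coefficients $\phi_l$ of $S_I$ with $l\le2N$ are integral, and they have the same reduction for the parameters $c$ and $m$. For a fixed tuple $a$ and a functional $\mu$ of large weight $N$, the degree of $\mu(a)^y$ in $y$ is less than $2N$. Hence Lemma \ref{cluster} can be reduced whenever the correlation functions in it are integral.

\begin{lemma}\label{product}
Let $\psi$ and $\phi$ be reduced solutions on $T_I^*$ and $T_J^*$. There is a reduced solution $\psi\boxtimes\phi$ on $T^*$, bilinear in $\psi$ and $\phi$, such that $(\psi\boxtimes\phi)^y$ agrees with $S_I(\psi\otimes\phi)$ up to order $y^{-2N}$.
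\end{lemma}

\begin{proof}
Take $p$--integral solutions $\psi$, $\phi$ in characteristic zero, with parameter $m$. By (\ref{ode}) and (\ref{flat}), the series $S_I(\psi\otimes\phi)$ is flat in all variables. Its pairing with $F^y$ is therefore constant for each solution $F$ on $T$. So it equals $\chi^y$ for a rational solution $\chi$ on $T^*$. The polynomial $(\delta^L\chi)^y$ is computed from the first $O(m)$ coefficients of the series, so it is $p$--integral. Set $y=0$, reduce, and extend bilinearly.
\end{proof}

\section{Dunkl operators}\label{sect-dunkl}

We call a $T$--valued function $F$ \emph{decaying} if $\la S_I(\phi_0),F^y\ra=O(y^{-1})$ for all nonempty proper $I$ and all $\phi_0\in T_I^*\otimes T_J^*$. Over $\F$ this makes sense when the degrees in $y$ are at most $2N$.

\begin{proposition}\label{dunkl}
Let $n>d$. A homogeneous decaying polynomial over $\C$ is zero. For a reduction adapted to $N$, the same holds over $\F$ in degrees at most $N$.
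\end{proposition}

\begin{proof}
Decaying rational functions are stable under $\fS$ and under multiplication by $z_{ij}^{-1}$. They are also stable under $\nabla_i$, by (\ref{flat}) and the identity
$$\la\phi,\nabla_iF\ra=\partial_i\la\phi,F\ra-\la\nabla_i^*\phi,F\ra .$$
Hence they are stable under the operators
$$\mathcal D_i=\nabla_i+c\sum_{j\ne i}\frac1{z_{ij}}(\alpha_{ij}+\beta_{ij}\sigma_{ij}).$$
Let $s_{ij}$ exchange the variables only. By (\ref{omega}),
$$\mathcal D_iF=\partial_iF-c\sum_{j\ne i}\beta_{ij}P_{ij}\frac{F-s_{ij}F}{z_{ij}}+c\sum_{j\ne i}\gamma_{ij}\frac{\Pi_{ij}F}{z_{ij}} .$$

Let $F$ be a decaying polynomial. Take $I=\{i,j\}$ and set $z_i=z_j$. Then $S_I(\phi_0)=\phi_0$, so $\la\phi_0,F^y\ra$ is a polynomial in $y$ which is $O(y^{-1})$. It is therefore zero. Thus $\Pi_{ij}F$ is divisible by $z_{ij}$, and $\mathcal D_iF$ is again a decaying polynomial.

Suppose the proposition is false. Let $q$ be the least degree of a nonzero homogeneous decaying polynomial. By the first fundamental theorem of invariant theory \cite{We}, $T^*$ is spanned by products of pairings, determinants and trivial factors. Each of these involves at most $d$ indices. Since $n>d$, it follows that $T^*$ is spanned by the subspaces $T_I^*\otimes T_J^*$. This remains true modulo a large prime. Hence $q>0$.

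Let $\tau$ be an irreducible $\fS$--submodule of the space of decaying polynomials of degree $q$. All $\mathcal D_i$ vanish on $\tau$. Applying $\sum_iz_i\mathcal D_i$, we obtain
\begin{equation}\label{euler}
q=c\,\theta,\qquad \theta=\sum_{i<j}(\Omega_{ij}-\alpha_{ij}-\beta_{ij}\sigma_{ij})\Big|_\tau .
\end{equation}
Here $\sum\Omega_{ij}$ is a rational scalar on $T$. The element $\sum\beta_{ij}\sigma_{ij}$ is central in the group algebra and acts on $\tau$ by an integer. So $\theta$ is rational. Over $\C$ this contradicts the irrationality of $c$.

Over $\F$, equation (\ref{euler}) reads $q\equiv m\theta\pmod p$, where $\theta$ belongs to a fixed finite set of rational numbers. It suffices to show that $\theta\le0$. Indeed, $q-m\theta$ is then positive, has bounded denominator and has size $O(N)$, so it is nonzero modulo $p$.

Evaluation of polynomials gives a nonzero matrix $\mathbf F(z):\tau\to T\otimes\F$. Let $G$ be a reduced solution of (\ref{hecke}). The equations $\mathcal D_i\tau=0$ say that $\nabla_i(\mathbf FG)=0$. For a reduced solution $\phi$ on $T^*$, the function $\la\phi,\mathbf FG\ra$ therefore has zero derivatives. Its degree is $O(N)$, so it is constant. This defines a nonzero $\fS$--invariant pairing between the two spaces of reduced solutions. By Lemma \ref{rational}, $\tau$ occurs in $T$.

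Hence $\theta$ is an eigenvalue on $T$ of
$$\sum_{i<j}(\Omega_{ij}-\alpha_{ij}-\beta_{ij}P_{ij})=-\sum_{i<j}\gamma_{ij}\Pi_{ij}.$$
The $\Pi_{ij}$ are orthogonal projections for the standard Hermitian form, and $\gamma_{ij}\ge0$. Thus $\theta\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
Choose a tuple $a$ of generators with $\mu(a)\ne0$ and $|a|$ minimal. For $l\ge0$, the weight of $(a_i)_{(l)}a_j$ is less than the sum of the weights of $a_i$ and $a_j$. By Lemma \ref{ward}(ii), the polar parts of $\mu(a)$ vanish, so $\mu(a)$ is a polynomial. It is decaying by Lemma \ref{cluster} and minimality. Proposition \ref{dunkl} shows that $a$ has at most $d$ entries.
\end{proof}

\section{Proof of Theorem \ref{bound}}\label{sect-proof}

\subsection{Data which do not depend on the weight}
Let $X=(E_0,\dots,E_n)$ be a list with $1\le n\le d$. Let $\rho_r$ be the dimension, over the field of rational functions, of the span of the $\eps(a')$, where the list of types of $a'$ consists of $r$ copies of $X$. If $\rho_1=0$, then all correlation functions with list $X$ vanish by Lemma \ref{rank}, and we discard $X$. Otherwise, since $\rho_r\le d^{(n+1)r}$ grows more slowly than $r!$, there is $r\ge1$ with
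\begin{equation}\label{count}
\rho_{r+1}<(r+1)\rho_r .
\end{equation}
Fix such an $r$. Fix also $\rho_r$ \emph{auxiliary tuples} $a'$ for which the $\eps(a')$ are linearly independent.

Let $\cW$ be the space of Lemma \ref{rank} for functionals of type $E_0$ and for the types $E_1,\dots,E_n$ followed by $r$ copies of $X$. It is stable under the $\nabla_i$ by Lemma \ref{ward}(i), and $\dim\cW\le\rho_{r+1}$. Fix a basis of $\cW$ consisting of correlation functions.

We do this for all $X$. Choose $w$ at least as large as all sums $|a|+|a'|$, where $a$ has at most $d$ generators and $a'$ is auxiliary. Only finitely many lists occur in tuples of generators of total weight at most $w$, or in the constructions above. They and their sublists form the collection of Section \ref{sect-KZ}.

Let $B$ be a finitely generated ring as in Lemma \ref{ward}(ii) which also contains:
\begin{itemize}
\item $c$, and the coefficients expressing the auxiliary fields and the nonnegative products of generators in terms of monomials;
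\item the coefficients of the chosen bases, of the $\eps(a')$, and of the $\eps(a)$ for tuples of generators with $|a|\le w$;
\item for each of the chosen linearly independent families, the inverse of a nonzero coefficient of a maximal minor.
\end{itemize}
These families remain independent under any reduction of $B$. By Cramer's rule, the reduction of an integral element of $\cW$ lies in the span $\overline\cW$ of the reduced basis. In particular, $\overline\cW$ is stable under the $\nabla_i$.

\subsection{Reduction of a primitive functional}
Let $\mu\ne0$ be primitive of large weight $N$. Choose a reduction adapted to $N$ by Lemma \ref{arith}. By Proposition \ref{few}, we can scale $\mu$ so that the finitely many functions $\mu(a)$, for tuples of generators with $|a|\le w$, are integral and do not all reduce to zero. Among these tuples choose $a$ with $\bar\mu(a)\ne0$ and $|a|$ minimal.

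By Lemma \ref{ward}(ii), $\bar\mu(a)$ is a polynomial. By Lemma \ref{cluster} it is decaying. So $a$ has $n\le d$ entries, by Proposition \ref{dunkl}. We use the data attached to its list $X$. The functions $\mu(a')$ and $\mu(a,a')$ are integral, again by Lemma \ref{ward}(ii).

Choose a reduced solution $\phi$ on $T^*$ with $\la\phi,\bar\mu(a)\ra\ne0$. For a sufficiently large $L=O(m)$,
$$f=\delta^L\la\phi,\bar\mu(a)\ra$$
is a nonzero homogeneous polynomial in $z_1,\dots,z_n$. Its degree is $N+O(m)$, which is less than $p$. We shall show that $f$ has degree $O(m)$ in each variable. This gives $N=O(m)$, which is impossible when $A$ is large.

\subsection{A linear relation}
Fix $i$. In the long list defining $\cW$, let $x_0=z_i$, and let $x_1,\dots,x_r$ be the corresponding points in the $r$ copies of $X$. These $r+1$ points have the same type. For $0\le s\le r$, let $J_s$ consist of $x_s$ and the points $z_j$ with $j\ne i$. Let $I_s$ be its complement. The types in $I_s$ form $r$ copies of $X$.

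Choose $\rho_r$ reduced solutions $\psi_j$ for this last list such that the square matrix $\la\psi_j,\bar\eps(a')\ra$ is invertible. Lemma \ref{product}, applied to the partitions $(I_s,J_s)$, gives $(r+1)\rho_r$ reduced solutions $\psi_j\boxtimes_s\phi$. By (\ref{count}), their restrictions to $\overline\cW$ are linearly dependent over the field of rational functions.

Take a relation with the fewest terms, and normalize one coefficient to be $1$. The other coefficients are ratios of minors, so they have degree $O(m)$. Since the solutions are flat and $\overline\cW$ is stable, differentiating the coefficients gives a relation with fewer terms. Hence their derivatives vanish, and they are constants. We obtain
\begin{equation}\label{relation}
\sum_{s=0}^r\la\psi^{(s)}\boxtimes_s\phi,\ Q\ra=0\qquad(Q\in\overline\cW),
\end{equation}
where the $\psi^{(s)}$ are $\F$--linear combinations of the $\psi_j$, not all zero. After renumbering the $x_s$, we may assume that $\psi^{(0)}\ne0$. Choose an auxiliary tuple $a'$ with $\la\psi^{(0)},\bar\eps(a')\ra\ne0$. Put $a$ at the points $J_0$ and $a'$ at the points $I_0$, and take $Q=\bar\mu(a,a')$.

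\subsection{The degree estimate}
Multiply (\ref{relation}) by the $L$-th power of the product of all differences of the variables. We obtain polynomials $G_s$ with $\sum_sG_s=0$. Let $M=L|I_0||J_0|=O(m)$, and let $\mathfrak d_s$ be the sum of the derivatives in the variables of $I_s$.

By Lemmas \ref{cluster} and \ref{product}, the $s$-th term of (\ref{relation}) is $O(1)$ when $I_s$ is translated by $y\to\infty$. So $G_s$ has degree at most $M$ in this direction, and $\mathfrak d_s^{M+1}G_s=0$. Therefore
$$\mathfrak d_1^{M+1}\cdots\mathfrak d_r^{M+1}\,G_0=0 .$$

Translate $I_0$ by $y$, and let $H$ be the coefficient of $y^M$ in $G_0$. It satisfies the same equation. By Lemma \ref{cluster},
$$\pm H=h_0\,f+h\,f_0 .$$
Here $h_0$ and $h$ depend only on the variables of $I_0$, and $f$ and $f_0$ only on those of $J_0$. The polynomial $h_0$ comes from $\la\psi^{(0)},\bar\eps(a')\ra$, so it is homogeneous and nonzero. The polynomial $f_0$ comes from $\la\phi,\bar\eps(a)\ra$, so it has degree $O(m)$. It is absent if $E_0$ is nontrivial.

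We have $\mathfrak d_0H=0$ and $\mathfrak d_s=\mathfrak d_0+\partial_{x_0}-\partial_{x_s}$. Hence
$$\prod_{s=1}^r(\partial_{x_0}-\partial_{x_s})^{M+1}\,(h_0f+hf_0)=0 .$$
Take the component of degree $\deg f-r(M+1)$ in the variables of $J_0$. This degree is $N+O(m)$, so the term $hf_0$ does not contribute. We are left with
$$h_0\,\partial_{x_0}^{\,r(M+1)}f=0 .$$
Since $\deg f<p$, the degree of $f$ in its $i$-th variable is less than $r(M+1)=O(m)$. This holds for each $i$, and Theorem \ref{bound} is proved. \qed

\section{Some applications}\label{sect-appl}

\subsection{Adding a Heisenberg factor}
To pass from $\mathfrak{sl}_d$ to $\mathfrak{gl}_d$ we need the abelian case. It requires no reduction modulo $p$.

\begin{proposition}\label{heis}
Let $V$ be a simple, strongly finitely generated vertex operator superalgebra. Let $H\in V_1$ be even, with $H(1)H\ne0$, and suppose that $H(0)$ is semisimple with integer eigenvalues. Then the commutant of $H$ is strongly finitely generated.
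\end{proposition}

\begin{proof}
The module $V$ is a sum of Fock modules. We repeat Section \ref{sect-corr} for $\g=\C H$, with one-dimensional types and $E_0=\C$. Irrationality is not needed, because $\Omega_{IJ}=0$ when $I$ has total charge zero. Now $S_I(\phi_0)=(1+O(y^{-1}))\phi_0$ with a scalar factor. So Lemma \ref{cluster} holds with $\phi_0$ in place of $S_I(\phi_0)$.

A sufficiently long tuple of generators with total charge zero has a proper nonempty subtuple with total charge zero. For such a tuple a decaying polynomial vanishes. So Proposition \ref{few} holds with another constant in place of $d$.

Finally we run the last two steps of Section \ref{sect-proof} over $\C$, with constant solutions and with $L$ independent of $N$. All spaces $T$ have dimension at most one. We can therefore take $r=1$, and (\ref{relation}) becomes $Q-Q=0$. The auxiliary tuple exists by Lemma \ref{rank}. The degree estimate then bounds $N$.
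\end{proof}

\subsection{Cosets of $W$-superalgebras}
Let $\mathfrak s$ be $\mathfrak{sl}(m|n)$ with $m\ne n$, or $\mathfrak{osp}(m|2n)$. Write its standard module as $\C^d\oplus R$, where $\C^d$ is purely even or purely odd, and the sum is orthogonal in the second case. Let $\g\subset\mathfrak s$ be the classical Lie algebra of $\C^d$, with $d$ as in Section \ref{sect-corr}. Let $f\in\mathfrak s$ be an even nilpotent element, possibly zero, which preserves $R$ and kills $\C^d$. Denote by $W_k(\mathfrak s,f)$ the simple $W$-superalgebra with its Dynkin grading. Let $\mathcal F$ be a Weyl--Clifford vertex superalgebra, possibly $\C$, generated in weight $\frac12$ by a finite sum of basic $\g$--modules with an invariant pairing.

\begin{corollary}
For every $k\in\C\setminus\Q$, the commutant of the diagonal $\g$--currents in $W_k(\mathfrak s,f)\otimes\mathcal F$ is simple and strongly finitely generated. Strong finite generation persists if one adds a commuting Heisenberg field of nonzero level with integer charges.
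\end{corollary}

\begin{proof}
By \cite{KW}, $W_k(\mathfrak s,f)$ is strongly generated by fields indexed by the centralizer $\mathfrak s^f$. The fields of $\g$ are currents of level $uk+v$, with $u,v\in\Q$ and $u\ne0$. As a $\g$--module, $\mathfrak s^f$ is the sum of $\g$ and of basic modules. The factor $\mathcal F$ is simple. It changes the currents by bilinear terms in its generators, and it changes the level by a rational number. So (A) holds, and Theorem \ref{main} and Proposition \ref{heis} apply.
\end{proof}

When $f$ is principal on $R$, these are the cosets of hook type, with respect to a classical Lie algebra, which appear in \cite{GR} and \cite{CL2}. The same argument applies to the commutant of the diagonal $\mathfrak{gl}_\ell$--currents in $V^k(\mathfrak{gl}_\ell)\otimes M_\ell$. This coset is a deformation of the algebra $\mathcal W_{1+\infty,-\ell}=M_\ell^{\mathfrak{gl}(\ell)}$, which was identified with an affine orbifold in \cite{AP}.

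\end{document}
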